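\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand\R{\mathbb{R}}
\newcommand\Z{\mathbb{Z}}
\newcommand\al{\alpha}
\newcommand\ga{\gamma}
\newcommand\ep{\epsilon}
\newcommand\ka{\kappa}
\newcommand\la{\lambda}
\newcommand\La{\Lambda}
\newcommand\si{\sigma}
\newcommand\tX{\widetilde X}

\begin{document}

\title[Half-eigenvalues of multi-point problems]
{Half-eigenvalues of multi-point boundary value problems
by the contraction principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the equation $-u''=\la(au^+-bu^-)$ on $(-1,1)$, with $a,b>0$,
under the boundary conditions
$$
u(\pm1)=\sum_{i=1}^{m^\pm}\al_i^\pm u(\eta_i^\pm),
\qquad \al_i^\pm\ge0,\quad \sum_{i=1}^{m^\pm}\al_i^\pm<1 .
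$$
Genoud and Rynne determined the half-eigenvalues of this problem, their
ordering, and the nodal properties of the half-eigenfunctions, by
continuation from the Dirichlet problem. We give a short, direct proof of
their theorem. When a solution is described by its phases at the two end
points, the boundary conditions become a fixed point equation in the plane,
and Jensen's inequality shows that the map involved is a contraction.
As a supplement we recover their solvability theorem for the inhomogeneous
equation.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the equation
\begin{equation}\label{de}
-u''=\la(au^+-bu^-)\quad\text{on }(-1,1),
\end{equation}
in which $a,b>0$, $\la\in\R$ and $u^\pm=\max\{\pm u,0\}$, subject to
\begin{equation}\label{bc}
B^\pm u:=u(\pm1)-\sum_{i=1}^{m^\pm}\al_i^\pm u(\eta_i^\pm)=0 .
\end{equation}
Our standing hypotheses are that $m^\pm\ge1$, $\eta_i^\pm\in(-1,1)$ and
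\begin{equation}\label{hyp}
\al_i^\pm\ge0,\qquad \si^\pm:=\sum_{i=1}^{m^\pm}\al_i^\pm<1 .
\end{equation}
We put $\ka:=\max\{\si^-,\si^+\}<1$. If \eqref{de}, \eqref{bc} has a solution
$u\not\equiv0$, then $\la$ is called a \emph{half-eigenvalue} and $u$ a
\emph{half-eigenfunction}. The pairs $(a,b)$ for which $1$ is a
half-eigenvalue make up the Fu\v c\'\i k spectrum in the positive quadrant.

For separated boundary conditions these notions go back to Fu\v c\'\i k
\cite{FUC}, Dancer \cite{DAN} and Berestycki \cite{BER}. For the conditions
\eqref{bc}, the case $a=b$ was settled by Rynne \cite{RYN2}, and the general
case by Genoud and Rynne \cite{GR}. The main theorem of \cite{GR} is
Theorem~\ref{main} below.

The proof in \cite{GR} deforms the coefficients $\al^\pm$ away from zero.
One continuation argument gives a uniqueness theorem for a single multi-point
condition. A second, which is outlined there with a reference to earlier
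work, follows the solutions of the pair of conditions. The ordering of the
half-eigenvalues is then carried along the deformation by means of the
uniqueness theorem, and positivity of the first half-eigenfunctions is taken
from \cite{RYN2}. Related linear problems are also treated by continuation in
\cite{GR2,RYN3}; for further results on linear multi-point problems see
\cite{KKKW}.

Here the coefficients stay fixed. We take as unknowns the phases $p,q$ of
the solution at $x=-1$ and $x=1$. The phase at any other point is a convex
combination of $p$ and $q$, and the slope of a solution is, in absolute
value, a concave function of its height. These two facts make \eqref{bc} the
fixed point equation of a contraction for the maximum norm of $\R^2$.
Existence, uniqueness, the nodal count and the ordering all follow from this
one estimate. The proof uses no deformation and no spectral theory of the
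Dirichlet problem or of the linear problem.

\begin{remark}
The description of solutions through one periodic function $\Psi$ is
classical, and we take it from \cite[Section~4]{GR}. The fact that an end
point cannot be a critical point is \cite[Lemma~4.4]{GR}. The closest
antecedent of our Lemma~\ref{key} is \cite[Lemma~4.3]{GR}, where the
Cauchy--Schwarz inequality shows that a certain derivative does not vanish.
Pr\"ufer angles at the end points are used in \cite{RYN3} to count
oscillations. As far as we know, the contraction argument is new.
Numbered references to \cite{GR} are to the arXiv version.
\end{remark}

Section~\ref{prelim} fixes notation and Section~\ref{results} states the
results. The contraction estimate is in Section~\ref{contr}, and the main
theorem is deduced from it in Section~\ref{proof}. Section~\ref{solv}, on
which nothing earlier depends, treats the inhomogeneous equation.

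\section{Preliminary definitions and notation}\label{prelim}

\subsection{Nodal sets}

We use the sets introduced in \cite{RYN1}. For $k\ge1$ and $\nu\in\{\pm\}$,
a function $u\in C^2[-1,1]$ satisfying \eqref{bc} belongs to $T_{k,\nu}$ if:
\begin{itemize}
\item $\nu u'(-1)>0$ and $u'(1)\ne0$;
\item $u'$ has exactly $k$ zeros in $(-1,1)$, all of them simple;
\item $u$ vanishes strictly between any two consecutive zeros of $u'$.
\end{itemize}
These sets are pairwise disjoint. We identify the signs $\pm$ with $\pm1$.

\subsection{Solutions of the differential equation}

Let $L:=\frac\pi2(a^{-1/2}+b^{-1/2})$, and let $\Psi\in C^2(\R)$ be the
$2L$-periodic function given by
$$
\Psi(\theta)=
\begin{cases}
b^{-1/2}\sin(b^{1/2}\theta), & -\pi b^{-1/2}\le\theta\le0,\\
a^{-1/2}\sin(a^{1/2}\theta), & 0\le\theta\le\pi a^{-1/2}.
\end{cases}
$$
It satisfies $-\Psi''=a\Psi^+-b\Psi^-$. Its critical points are
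$c_j:=jL-\frac\pi2b^{-1/2}$, $j\in\Z$, and all are non-degenerate. It maps
each interval $I_j:=(c_j,c_{j+1})$ diffeomorphically onto
$J:=(-b^{-1/2},a^{-1/2})$, with $(-1)^j\Psi'>0$ on $I_j$. We denote the
inverse by $\Phi_j:J\to I_j$. From $\cos^2+\sin^2=1$ we have
\begin{equation}\label{energy}
|\Psi'|=g(\Psi),\qquad |\Phi_j'|=1/g,\qquad\text{where }\
g(y):=\sqrt{1-a(y^+)^2-b(y^-)^2}.
\end{equation}
The function $g$ is concave on $\overline J$, being the square root of a
non-negative concave function, and $0<g\le g(0)=1$ on $J$.

For $z=(p,q)\in\R^2$ define
$$
w_z(x):=\Psi\Big(\frac{1-x}2\,p+\frac{1+x}2\,q\Big),\qquad x\in[-1,1].
$$
The non-trivial solutions of \eqref{de} with $\la>0$ are exactly the
functions
\begin{equation}\label{form}
u=Cw_z,\qquad C>0,\quad q-p=2\sqrt\la .
\end{equation}
Indeed, these functions are solutions. Conversely, the closed curve
$(\Psi,\Psi')$ meets every ray from the origin, so we can choose $C$ and $p$
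to match any non-zero Cauchy data at $x=-1$. These data determine the
solution, since the right side of \eqref{de} is Lipschitz in $u$.

\section{Half-eigenvalues and solvability}\label{results}

\subsection{Half-eigenvalues}

The next two statements are Theorem~3.1 and Corollary~3.2 of \cite{GR}, with
the bounds \eqref{bounds} added.

\begin{thm}\label{main}
Let $a,b>0$ and assume \eqref{hyp}.
\begin{itemize}
\item[(a)] Given $k\ge1$ and $\nu\in\{\pm\}$, precisely one half-eigenvalue
$\la_{k,\nu}$ has a half-eigenfunction $u_{k,\nu}\in T_{k,\nu}$. It is
positive, and $u_{k,\nu}$ is unique up to a positive factor. Every
half-eigenvalue is one of the $\la_{k,\nu}$.
\item[(b)] If $k'>k$ then $\la_{k',\nu'}>\la_{k,\nu}$, whatever the signs
$\nu,\nu'$.
\item[(c)] $\la_{k,\nu}\to\infty$ as $k\to\infty$; in fact,
\begin{equation}\label{bounds}
(k-1)L<2\sqrt{\la_{k,\nu}}<(k+1)L .
\end{equation}
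\item[(d)] $\nu u_{1,\nu}>0$ on $(-1,1)$.
\end{itemize}
\end{thm}

\begin{cor}\label{smooth}
Each $\la_{k,\nu}$ is a $C^1$ function of $(a,b,\al^\pm,\eta^\pm)$ on the set
of parameters satisfying the standing hypotheses.
\end{cor}

\begin{remark}
The condition $\al_i^\pm\ge0$ is what allows us to apply Jensen's inequality.
Examples~3.6 and~3.7 of \cite{GR} show that \eqref{hyp} cannot be weakened to
$\sum_i|\al_i^\pm|<1$.
\end{remark}

\subsection{Solvability}

Write $N(u):=\la(au^+-bu^-)$ and
$\tX:=\{u\in W^{2,1}(-1,1):B^\pm u=0\}$. For $h\in L^1(-1,1)$ consider
\begin{equation}\label{inhom}
-u''=N(u)+h,\qquad u\in\tX .
\end{equation}
Since $0$ is not a half-eigenvalue, $(B^-,B^+)$ maps the affine functions
bijectively onto $\R^2$. Hence $u\mapsto-u''$ has a bounded inverse
$K:L^1\to\tX$. As an operator into $C^0[-1,1]$, $K$ is compact and depends
continuously on $\al^\pm$. If $\la$ is not a half-eigenvalue, we let
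$d(\la)$ be the Leray--Schauder degree of $u\mapsto u-KN(u)$ on the unit ball
of $\tX$, relative to $0$. The real numbers which are not half-eigenvalues
fall into the intervals $\La_0^1:=(-\infty,\min_\nu\la_{1,\nu})$ and
$$
\La_k^0:=\big(\min_\nu\la_{k,\nu},\max_\nu\la_{k,\nu}\big),\qquad
\La_k^1:=\big(\max_\nu\la_{k,\nu},\min_\nu\la_{k+1,\nu}\big),\qquad k\ge1,
$$
where $\La_k^0$ may be empty. The following is \cite[Theorem~3.9]{GR}.

\begin{thm}\label{solvable}
{\rm(A)} For $\la\in\La_k^1$, $k\ge0$, we have $d(\la)=(-1)^k$, and
\eqref{inhom} is solvable for every $h$.

{\rm(B)} For $\la\in\La_k^0$, $k\ge1$, we have $d(\la)=0$. Problem
\eqref{inhom} is unsolvable for some $h$, and has at least two solutions for
every $h$ in some ball of radius $1$ in $L^1(-1,1)$.
\end{thm}

\section{The boundary conditions as fixed point equations}\label{contr}

For $z=(p,q)\in\R^2$ let $\|z\|:=\max\{|p|,|q|\}$ and
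$$
M^\pm(z):=\sum_{i=1}^{m^\pm}\al_i^\pm w_z(\eta_i^\pm).
$$
This is a convex combination of points of $\overline J$ and the point
$0\in J$, the latter having weight $1-\si^\pm>0$. Thus $M^\pm(z)\in J$, and we
can define $C^1$ functions
$$
F_j^\pm:=\Phi_j\circ M^\pm:\R^2\to I_j,\qquad j\in\Z .
$$
The conditions \eqref{bc} for $w_z$ read $\Psi(p)=M^-(z)$ and
$\Psi(q)=M^+(z)$. As $\Psi(c_j)\notin J$ for every $j$, we obtain
\begin{equation}\label{fixed}
\begin{aligned}
B^-w_z=0&\iff p=F_j^-(z)\ \text{ for some }j\in\Z,\\
B^+w_z=0&\iff q=F_l^+(z)\ \text{ for some }l\in\Z.
\end{aligned}
\end{equation}

\begin{lemma}\label{key}
$|F_j^\pm(z)-F_j^\pm(z')|\le\ka\|z-z'\|$ for all $z,z'\in\R^2$ and $j\in\Z$.
\end{lemma}

\begin{proof}
We drop the superscripts, and put $y_i:=w_z(\eta_i)$ and
$y:=\sum_i\al_iy_i$. Jensen's inequality, with weight $1-\si$ at the point
$0$, gives
$$
g(y)\ge\sum_i\al_ig(y_i)+(1-\si).
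$$
The numbers $(1\pm\eta_i)/2$ are non-negative and have sum $1$. So, by the
chain rule and \eqref{energy},
$$
|\partial_pF_j|+|\partial_qF_j|
\le\frac{\sum_i\al_ig(y_i)}{g(y)}
\le1-\frac{1-\si}{g(y)}\le\si\le\ka .
$$
The mean value theorem completes the proof.
\end{proof}

\section{Proof of Theorem~\ref{main} and Corollary~\ref{smooth}}\label{proof}

\subsection{Part (a)}

If $\la\le0$, a solution of \eqref{de} has $uu''\ge0$, so $u^2$ is convex and
$|u|$ attains its maximum at an end point. But \eqref{bc} gives
$|u(\pm1)|\le\ka\max|u|$, so $u\equiv0$. All half-eigenvalues are therefore
positive, and by \eqref{form} it remains to find the points $z=(p,q)$ with
$p<q$ for which $w_z$ satisfies \eqref{bc}.

By Lemma~\ref{key}, for any $j,l\in\Z$ the map $(F_j^-,F_l^+)$ is a
contraction of $(\R^2,\|\cdot\|)$. It has a unique fixed point
$$
z_{j,l}\in I_j\times I_l ,
$$
and by \eqref{fixed} these fixed points are all the $z$ for which $w_z$
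satisfies \eqref{bc}. If $\zeta_j$ is the zero of $\Psi$ in $I_j$, then
$w_{(\zeta_j,\zeta_j)}\equiv0$, so $z_{j,j}=(\zeta_j,\zeta_j)$ by uniqueness.
Hence $z_{j,l}$ satisfies $p<q$ if and only if $k:=l-j\ge1$.

In that case $p$ and $q$ are not critical points of $\Psi$, and the critical
points between them are $c_{j+1},\dots,c_{j+k}$. These are non-degenerate,
and $\Psi$ alternates in sign at them. Thus $w_{z_{j,l}}\in T_{k,\nu}$, with
$\nu=(-1)^j$. Adding $2$ to both $j$ and $l$ adds the period $2L$ to both $p$
and $q$, which changes neither $w_z$ nor $q-p$. So each pair $(k,\nu)$ arises
from exactly one half-eigenvalue and one ray of half-eigenfunctions, namely
\begin{equation}\label{formula}
2\sqrt{\la_{k,\nu}}=q-p,\quad u_{k,\nu}=Cw_{(p,q)},\quad\text{where }
(p,q)=z_{j,j+k},\ \ (-1)^j=\nu .
\end{equation}

\subsection{Part (b)}

Let $(p,q)=z_{j,j+k}$ and $(p',q')=z_{j,j+k+1}$. Then $q'>q$. Both $p$ and
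$p'$ are values of the same function $F_j^-$, so Lemma~\ref{key} gives
$$
|p'-p|\le\ka\max\{|p'-p|,\,q'-q\}.
$$
Since $\ka<1$, this forces $|p'-p|<q'-q$. Hence $q'-p'>q-p$, that is,
$\la_{k+1,\nu}>\la_{k,\nu}$.

Now take instead $(p',q')=z_{j-1,j+k}$. Then $p'<p$, and the same argument
with $F_{j+k}^+$ gives $|q'-q|<p-p'$. Again $q'-p'>q-p$, that is,
$\la_{k+1,-\nu}>\la_{k,\nu}$. Part (b) follows by induction on $k'-k$.

\subsection{Parts (c) and (d)}

The bounds \eqref{bounds} follow from \eqref{formula}, since $p\in I_j$ and
$q\in I_{j+k}$.

The function $v:=\nu u_{1,\nu}$ satisfies \eqref{bc}, and it increases
strictly and then decreases strictly. Its minimum $\mu$ is therefore attained
only at end points. At such an end point, \eqref{bc} gives
$\mu\ge\si^\pm\mu$, so $\mu\ge0$. Thus $v>\mu\ge0$ on $(-1,1)$, and
Theorem~\ref{main} is proved. \qed

\subsection{Proof of Corollary~\ref{smooth}}

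The zeros $\zeta_j$ depend smoothly on $(a,b)$. From $\zeta_j$ to either
neighbouring zero we have
$\Psi(\theta)=(-1)^je^{-1/2}\sin(e^{1/2}(\theta-\zeta_j))$, with $e=a$ on one
side and $e=b$ on the other. Where $\theta=\zeta_j$, both expressions have
the gradient $(-1)^j\nabla(\theta-\zeta_j)$ with respect to $(\theta,a,b)$.
So $\Psi$ is $C^1$ in these variables, and hence $F:=(F_j^-,F_{j+k}^+)$ is
jointly $C^1$ in $z$ and the parameters. (Near a point where some
$\al_i^\pm=0$, the same formula defines $F$ for slightly negative
$\al_i^\pm$.) By Lemma~\ref{key}, $\|D_zF\|\le\ka<1$, so $I-D_zF$ is
invertible. The implicit function theorem and the uniqueness of the fixed
point show that $z_{j,j+k}$ is $C^1$ in the parameters. Now use
\eqref{formula}. \qed

\begin{remark}
Iterating $F$ from any starting point computes $\la_{k,\nu}$ with error
$O(\ka^n)$ after $n$ steps. Also, the proof of Theorem~\ref{main} is
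unchanged if the sums in \eqref{bc} are replaced by integrals against
non-negative measures of mass less than $1$.
\end{remark}

\section{Proof of Theorem~\ref{solvable}}\label{solv}

We use the standard properties of the Leray--Schauder degree \cite{DEI}. The
homotopy in part (A), and the choice in part (B) of a forcing term supported
near $x=1$, are adapted from \cite[Section~6]{GR}.

\subsection{Part (A)}

The isomorphism $K$ conjugates $u\mapsto u-KN(u)$ to $f\mapsto f-N(Kf)$,
which acts on the fixed space $L^1(-1,1)$. Move $(a,b,\al^-,\al^+)$ along a
straight line to $(1,1,0,0)$. By Theorem~\ref{main}(b) and
Corollary~\ref{smooth}, we can move $\la$ continuously at the same time so
that it remains in $\La_k^1$. No non-trivial zeros occur along this homotopy,
so the degree is constant. At its end we have the linear Dirichlet problem,
with $k$ algebraically simple eigenvalues below $\la$. Hence $d(\la)=(-1)^k$.

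Whenever $d(\la)\ne0$, the equation $u-KN(u)=Kh$ is solvable for all small
$h$, and then for all $h$ by positive homogeneity.

\subsection{Part (B)}

Fix $\la\in\La_k^0$.

\begin{lemma}\label{single}
For each $\ga\in\R$, equation \eqref{de} has exactly one solution $\psi_\ga$
with $B^-\psi_\ga=0$ and $\psi_\ga'(-1)=\ga$. There is a sign $\ep$ such that
$\ep B^+\psi_\ga>0$ for all $\ga\ne0$.
\end{lemma}

\begin{proof}
Let $j\in\{0,1\}$, $\nu=(-1)^j$ and $s\ge0$. By Lemma~\ref{key}, the map
$p\mapsto F_j^-(p,p+2s)$ is a contraction with constant $\ka$. Its fixed
point $p_j(s)\in I_j$ is therefore continuous in $s$. Put
$q_j(s):=p_j(s)+2s$ and $\varphi_{j,s}:=w_{(p_j(s),q_j(s))}$. Let $s>0$. By
\eqref{form} and \eqref{fixed}, the non-trivial solutions of \eqref{de} with
parameter $s^2$ and $B^-u=0$ are the positive multiples of $\varphi_{0,s}$
and $\varphi_{1,s}$. Since $\nu\varphi_{j,s}'(-1)>0$, the first assertion
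follows.

Let $s_0:=0$ and $s_n:=\sqrt{\la_{n,\nu}}$ for $n\ge1$. For each $n\ge0$ we
have $q_j(s_n)\in I_{j+n}$, and $B^+\varphi_{j,s}\ne0$ for
$s\in(s_n,s_{n+1})$. At some $s$ in this interval, $q_j(s)=c_{j+n+1}$.
Because $M^+$ takes values in $J$, the number $B^+\varphi_{j,s}$ then has the
sign of $\Psi(c_{j+n+1})$, which is $\nu(-1)^n$. By continuity it has this
sign on all of $(s_n,s_{n+1})$. For $s=\sqrt\la$ we have $n=k$ for one value
of $\nu$ and $n=k-1$ for the other, so the two signs agree.
\end{proof}

By uniqueness, $\psi_0=0$ and $\psi_{\pm r}=r\psi_{\pm1}$ for $r>0$. Let
$G_h^\pm(y,\ga):=B^\pm u$, where $u$ solves
$$
-u''=N(u)+h,\qquad u(-1)=\psi_\ga(-1)+y,\quad u'(-1)=\ga .
$$
The functions $G_h^\pm$ are continuous in $(y,\ga,h)\in\R^2\times L^1$, and
their common zeros $(y,\ga)$ correspond to the solutions of \eqref{inhom}.
Choose $x_0<1$, to the right of every $\eta_i^\pm$, so that $\rho:=1-x_0$
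satisfies $\la\max\{a,b\}\rho^2\le1/2$. Let $\chi$ be the characteristic
function of $(x_0,1)$, and let $t=\pm1$.

First, $G_{t\chi}^-=G_0^-$, and by Lemma~\ref{single} this vanishes only when
$y=0$. If $h=0$, $\ga=0$ and $y\ne0$, then $u(-1)=y$ is the global maximum
(if $y>0$) or minimum (if $y<0$) of $u$, so $B^-u$ has the sign of $y$. By
continuity,
\begin{equation}\label{minus}
y\,G_{t\chi}^-(y,\ga)>0\qquad\text{for all }y\ne0,\ \ga\in\R .
\end{equation}

Next, let $h=t\chi$ and $y=0$. Then $v:=u-\psi_\ga$ vanishes on $[-1,x_0]$,
and for $x\ge x_0$,
$$
v(x)+\frac t2(x-x_0)^2
=-\int_{x_0}^x(x-\xi)\big(N(u)-N(\psi_\ga)\big)(\xi)\,d\xi .
$$
The right side is at most $\frac14\max|v|$ in absolute value. Hence
$\max|v|\le\frac23\rho^2$, and then $|v(1)+t\rho^2/2|\le\rho^2/6$. Thus, for
all $\ga$,
\begin{equation}\label{plus}
G_{t\chi}^+(0,\ga)=B^+\psi_\ga+v(1),\qquad 0<-t\,v(1)<\rho^2 .
\end{equation}

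Take $t=-\ep$. Then $\ep G_{t\chi}^+(0,\ga)>0$ for all $\ga$. In view of
\eqref{minus}, problem \eqref{inhom} has no solution for $h=-\ep\chi$, and
consequently $d(\la)=0$.

Take $t=\ep$. By \eqref{plus}, $\ep G_{t\chi}^+(0,\ga)$ is negative at
$\ga=0$ and positive at $\ga=\pm R$, if $R$ is large. These signs persist for
$|y|\le\delta$, if $\delta>0$ is small. So, by \eqref{minus}, on each of the
rectangles
$$
[-\delta,\delta]\times[0,R],\qquad[-\delta,\delta]\times[-R,0],
$$
the function $G_h^-$ has strictly opposite signs on the two vertical sides,
and $G_h^+$ on the two horizontal sides, when $h=\ep\chi$. By compactness,
this remains true for all $h$ in a ball around $\ep\chi$ in $L^1$. The
Poincar\'e--Miranda theorem \cite{MIR} says that two continuous functions
with these sign properties have a common zero in the rectangle. For each such
$h$ we obtain one solution of \eqref{inhom} with $u'(-1)>0$ and another with
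$u'(-1)<0$. By positive homogeneity, the ball can be rescaled to have radius
$1$. \qed

\end{document}
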